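\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\supp}{\operatorname{supp}}

\title[Fixation in a general L\'evy environment]{Optimal polynomial expansion of the fixation probability for a Wright-Fisher diffusion in a general L\'evy environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

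\begin{document}

\begin{abstract}
We study the fixation probability $h(x)$ of a Wright-Fisher diffusion whose selection is driven by a L\'evy process with jumps in $[-1,1]$. The environment may favor both types, have unbounded variation, and contain a Brownian part. We represent $h$ as a series of polynomials, each computed from finite linear systems in the cumulants of the environment. If $a$ is the maximal jump size, the error at degree $m$ is at most $\exp(-(2+o(1))(\log m)^2/\log(1+a))$. No polynomials of degree $m$ achieve a better constant, unless the mean of the environment lies in an explicit discrete set. For several classes of environments we reduce this set to the martingale case. We also prove that, in the presence of positive jumps, the Taylor series of $h$ at $0$ diverges for all values of the mean outside a discrete set, and that convergence can occur for infinitely many values.
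\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider an infinite haploid population with two types, $0$ and $1$, and let $X(s)$ be the frequency of type $0$ at time $s$. When neutral reproduction is combined with selection exerted by a random environment, a standard model is
\begin{equation}\label{sde}
dX(s)=X(s-)(1-X(s-))\,dL(s)+\sqrt{2X(s)(1-X(s))}\,dB(s),
\end{equation}
where $B$ is a Brownian motion and $L$ is an independent L\'evy process, the environment. An increase of $L$ benefits type $0$ and a decrease benefits type $1$. The jumps of \eqref{sde} preserve $[0,1]$ exactly when those of $L$ lie in $[-1,1]$, and this is our only standing restriction on $L$. We are interested in the fixation probability
\[
h(x):=\mathbb P\Big(\lim_{t\to\infty}X(t)=1\ \Big|\ X(0)=x\Big).
\]

We give a series representation of $h$ for every such environment (Theorem \ref{series}). Its $m$-th partial sum is a polynomial of degree at most $m$, obtained by solving one explicit $m\times m$ linear system. We then identify the optimal speed of convergence. Let $a$ be the maximal size of the jumps of $L$, and let $E_m$ be the uniform distance on $[0,1]$ from $h$ to the polynomials of degree at most $m$. We prove that
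\begin{equation}\label{rate}
\lim_{m\to\infty}\frac{\log E_m}{(\log m)^2}=-\frac{2}{\log(1+a)}
\end{equation}
whenever $\E[L(1)]$ avoids an explicit discrete set, and that our series attains this rate (Theorem~\ref{optimal}). Finally, we determine the growth of the Taylor coefficients of $h$ at $0$ (Theorem \ref{taylor}).

\subsection{Earlier representations and the questions they leave open}

When selection always favors the same type, moment duality expresses $h$ through the line counting process of the ancestral selection graph; see Cordero and V\'echambre \cite{CV23}. Two-sided selection was treated by V\'echambre \cite{Vec23}, whose paper is our starting point. There $L$ is a compound Poisson process with jumps in $(-1,1)$ plus a non-positive drift. Theorem 2.22 of \cite{Vec23} writes $h$ as a series whose $k$-th term is a polynomial of degree at most $k$, with remainder at most $C_1e^{-C_2(\log m)^2}$ at order $m$. The proof allows any $C_2<1/(2\log2)$. The coefficients satisfy explicit linear relations, but at each degree there is one relation fewer than there are unknowns. Theorems 2.24 and 2.25 of \cite{Vec23} give Taylor expansions of all orders at $0$. On numerical evidence, \cite[Sect.~3.1.4]{Vec23} suggests that the Taylor series diverges for many parameters, and that it converges to $h$ for small ones.

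Cordero, Hummel and V\'echambre later represented $h$ by Siegmund duality for $\Lambda$-Wright-Fisher processes with dust \cite{CHV25}, a class that excludes \eqref{sde}. In \cite{CHV26} they extended the Bernstein duality of \cite{CHS22} and wrote $h$ as the mean of a random Bernstein polynomial. That result covers \eqref{sde} when $L$ has bounded variation and jumps in $(-1,1)$. It also allows general neutral reproduction and polynomial selection, which we do not consider, and it is stated without a rate.

We know of no earlier representation for environments with jumps and unbounded variation, of no lower bound on the rate, and of no proof that the Taylor series can diverge. The constant $2/\log(1+a)$ in \eqref{rate} is at least four times the one obtained in \cite{Vec23}, and it tends to infinity as $a\to0$.

\subsection{Methods and their origins}

We use no ancestral process. Our polynomials are Galerkin approximations, a classical device, and expansions in orthogonal polynomials have a long history in population genetics (see e.g.\ \cite{SS12}). Two features of \eqref{sde} make them effective. First, the generator is coercive with respect to $dx/(x(1-x))$, whatever the environment. Second, a jump of size $z$ stretches the metric $|dx|/\sqrt{x(1-x)}$ by a factor at most $\sqrt{1+|z|}$. This is the source of the constant in \eqref{rate}.

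Near the boundary, the equation for $h$ resembles the pantograph equation, for which Kato and McLeod \cite{KM71} found log-squared asymptotics. For a first-order equation with one deviating argument, Mallet-Paret and Nussbaum \cite[Sect.~4]{MPN14} introduced a limit of normalized Taylor coefficients that obstructs analyticity at an expanding fixed point. Our function $V$ below is an analogue of their quantity. In Section \ref{nonanalytic} we also adapt their contraction argument at an attracting fixed point \cite[Thm.~2.1]{MPN14}.

\subsection{Organization of the paper}

Section \ref{tools} defines our objects and states the results. Section \ref{examples} illustrates them. The series representation is proved in Section \ref{energy}. Section \ref{taylorsec} studies the Taylor coefficients, and Section \ref{lower} contains the lower bounds.

\section{Main tools, methods, and results}\label{tools}

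\subsection{The jump-diffusion}

Let $\nu$ be the L\'evy measure of $L$, let $\kappa\ge0$ be the variance of its Brownian part, and let $\gamma:=\E[L(1)]$. The setting of \cite{Vec23} is $\kappa=0$, $\nu$ finite, and $\sigma:=\int z\,\nu(dz)-\gamma\ge0$. We assume $\nu\ne0$, since otherwise $h$ is given by the scale function of a diffusion. We put
\[
a:=\max\{|z|:z\in\supp\nu\}\in(0,1],\qquad a_+:=\max\supp\nu .
\]
The process $X$ is any $[0,1]$-valued solution of \eqref{sde}. We refer to \cite{BCM19,LP12} for the existence and uniqueness theory of such equations; only It\^o's formula is used below. Note that $1-X$ solves \eqref{sde} in the environment $-L$.

We write $w(x):=x(1-x)$ and $\vp_z(x):=x+zw(x)$. Let $\mu(dz):=\kappa\delta_0(dz)+z^2\nu(dz)$, a finite measure. The cumulants of $L(1)$ are $c_1=\gamma$ and $c_l=\int z^{l-2}\mu(dz)$ for $l\ge2$. Let $\rho$ be the image of $(1-u)\,du\,\mu(dz)$, $u\in[0,1]$, under $(u,z)\mapsto uz$. For $f\in C^2([0,1])$ set
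\[
D_zf:=w^2\int_0^1(1-u)\,f''\circ\vp_{uz}\,du,\quad\text{so that}\quad z^2D_zf=f\circ\vp_z-f-zwf' .
\]
The generator of $X$ is
\begin{equation}\label{gen}
\A f=wf''+\gamma wf'+\int D_zf\,\mu(dz)=w\Big(f''+\gamma f'+w\int f''\circ\vp_y\,\rho(dy)\Big).
\end{equation}
By It\^o's formula, $f(X(t))-\int_0^t\A f(X(s))\,ds$ is a martingale. Norms and integrals of functions of $x$ are taken over $[0,1]$ unless otherwise indicated. The letter $C$ denotes a constant that may depend on the law of $L$ and change from line to line.

\begin{lemme}\label{limit}
Almost surely, $X(t)$ converges to a limit $X(\infty)\in\{0,1\}$. Moreover $h(x)\ge(e^{\xi x}-1)/(e^\xi-1)$, where $\xi:=1+|\gamma|$.
\end{lemme}

\begin{proof}
The process $X$ is a bounded sub- or supermartingale, so it converges. For $f(x):=e^{\xi x}-1$, \eqref{gen} gives $\A f\ge w$. Hence $\E\int_0^\infty w(X(s))\,ds\le f(1)$, which forces $w(X(\infty))=0$. Also $f(x)\le\E[f(X(\infty))]=f(1)h(x)$.
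\end{proof}

\subsection{The approximating polynomials}

\begin{defi}\label{defhm}
For $m\ge1$, $h_m$ is the polynomial of degree at most $m$ such that
\begin{equation}\label{galerkin}
h_m(0)=0,\qquad h_m(1)=1,\qquad \int_0^1x^j\,\A h_m(x)\,dx=0\quad(0\le j\le m-2).
\end{equation}
We set $h_0:=0$ and $P_k:=h_k-h_{k-1}$.
\end{defi}

On polynomials, Taylor's formula gives $\A f=wf''+\sum_{l\ge1}c_lw^lf^{(l)}/l!$. Writing $h_m(x)=\sum_{k=1}^m\alpha_kx^k$ and evaluating Beta integrals, \eqref{galerkin} becomes
\begin{equation}\label{system}
\sum_{k=1}^m\alpha_k=1,\qquad \sum_{k=1}^mT(j,k)\,\alpha_k=0\quad(0\le j\le m-2),
\end{equation}
where
\[
T(j,k):=\frac{k(k-1)}{(j+k)(j+k+1)}+\sum_{l=1}^kc_l\,\frac{k!\,(j+k)!}{(k-l)!\,(j+k+l+1)!}.
\]

\subsection{An entire function attached to the environment}

Assume $a_+>0$. For $k\ge1$ and $0\le i\le k/2$, let $\theta_{k,i}$ be the coefficient of $r^i$ in
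\[
(k-i)(1+r)\int(1+y+yr)^{k-i-1}\rho(dy).
\]
In particular
\[
\theta_k:=\theta_{k,0}=k\int(1+y)^{k-1}\rho(dy)=\frac{\kappa k}2+\int\frac{(1+z)^{k+1}-1-(k+1)z}{k+1}\,\nu(dz)>0.
\]
The sequence $\theta_k/k$ consists of the moments of a measure on $[0,\infty)$ whose support has maximum $1+a_+$. Therefore
\begin{equation}\label{ratio}
\theta_{k+1}/\theta_k\longrightarrow1+a_+ .
\end{equation}
Define polynomials $V_k$ by $V_1:=1$ and
\begin{equation}\label{defV}
V_{k+1}(\zeta):=\Big(1+\frac{\zeta}{\theta_k}\Big)V_k(\zeta)+\sum_{1\le i\le k/2}e_{k,i}V_{k-i}(\zeta),\qquad
e_{k,i}:=\frac{k!}{(k-i)!}\,\frac{\theta_{k,i}}{\theta_k\theta_{k-1}\cdots\theta_{k-i}} .
\end{equation}
They depend on $(\kappa,\nu)$ but not on $\gamma$.

\begin{prop}\label{propV}
Assume $a_+>0$. The polynomials $V_k$ converge locally uniformly on $\C$ to an entire function $V\not\equiv0$. Apart from finitely many, the zeros of $V$ are real and form a sequence $\zeta_n\sim-\theta_n$. If $\nu(I)\ge\nu(-I)$ for all Borel sets $I\subset(0,1]$, then $V>0$ on $(-c_2/2,\infty)$.
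\end{prop}

By \eqref{ratio}, $V$ has only $O(\log R)$ zeros in $[-R,R]$.

\subsection{Main results}

Our first theorem needs no further assumption on the environment.

\begin{theo}[Series representation]\label{series}
For every $m\ge1$, the system \eqref{system} has a unique solution. The function $h$ belongs to $C^\infty([0,1])$, satisfies $\A h=0$, and
\[
h(x)=\sum_{k=1}^\infty P_k(x).
\]
This series and all its derivatives converge normally on $[0,1]$. For $m\ge3$,
\begin{equation}\label{upper}
\|h-h_m\|_\infty\le\sum_{k>m}\|P_k\|_\infty\le\exp\Big(-\frac{2(\log m)^2}{\log(1+a)}+C\log m\,\log\log m\Big).
\end{equation}
For $m\ge1$ we also have the computable bound
\begin{equation}\label{posteriori}
\|h-h_m\|_\infty^2\le\frac14\int_0^1\frac{(\A h_m(x))^2}{x(1-x)}\,dx .
\end{equation}
\end{theo}

If $\gamma=0$ then $h(x)=h_m(x)=x$, so there can be no lower bound. Replacing $L$ by $-L$ does not change $E_m$, so for lower bounds we may assume $a=a_+$. The following class of environments allows the drift to act against the jumps:
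\begin{equation}\tag{H}\label{H}
\kappa=0,\qquad \nu\text{ is finite},\qquad \nu([-1,0))=0,\qquad \nu(\{a\})>0 .
\end{equation}

\begin{theo}[Optimality]\label{optimal}
Assume $a=a_+$ and $\gamma\ne0$. If $V(\gamma)\ne0$, or if \eqref{H} holds, then
\[
\lim_{m\to\infty}\frac{\log E_m}{(\log m)^2}=\lim_{m\to\infty}\frac{\log\|h-h_m\|_\infty}{(\log m)^2}=-\frac2{\log(1+a)} .
\]
\end{theo}

The last theorem concerns the Taylor coefficients $b_k:=h^{(k)}(0)/k!$.

\begin{theo}[Taylor series]\label{taylor}
Assume $a_+>0$.
\begin{enumerate}
\item[(i)] We have $b_1>0$ and, for $k\ge1$,
\begin{equation}\label{bk}
b_{k+1}=(-1)^k\,b_1\,\gamma\,V_k(\gamma)\,\frac{\theta_1\cdots\theta_{k-1}}{(k+1)!}.
\end{equation}
If $\gamma V(\gamma)\neq0$, then $\log|b_k|\sim\frac{k^2}2\log(1+a_+)$, so $\sum b_kx^k$ has radius of convergence zero.
\item[(ii)] Under \eqref{H}, the radius of convergence is positive if and only if $\gamma V(\gamma)=0$. This happens for infinitely many $\gamma$.
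\item[(iii)] Under \eqref{H}, if $\gamma\ne0$, there is no interval $[0,\epsilon)$ on which $h(x)=\sum b_kx^k$.
\end{enumerate}
\end{theo}

\begin{remark}
One would like \eqref{rate} for every environment with $\gamma\ne0$. We do not prove this. The case left open is $a=a_+$ and $V(\gamma)=0$ without \eqref{H}, up to the symmetry $L\mapsto-L$. Theorem \ref{taylor}(ii) shows that the Taylor coefficients at $0$ cannot settle it in general.
\end{remark}

\section{Examples and applications}\label{examples}

\subsection{The first approximations}

Solving \eqref{system} gives $h_1(x)=x$ and
\[
h_2(x)=x+\frac{5\gamma}{10+c_2}\,x(1-x).
\]
In general, $h_m$ depends on the environment only through $c_1,\dots,c_m$.

\subsection{Symmetric jumps}

\begin{cor}
If $\nu$ is symmetric, then \eqref{rate} holds if and only if $\gamma\ne0$.
\end{cor}

\begin{proof}
If $\gamma\neq0$, we may assume $\gamma>0$ by changing $L$ into $-L$. Then $V(\gamma)>0$ by Proposition~\ref{propV}, and Theorem \ref{optimal} applies. If $\gamma=0$, then $E_m=0$ for $m\ge1$.
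\end{proof}

This covers for instance $\nu(dz)=|z|^{-1-\alpha}\mathbf 1_{|z|\le a}\,dz$ with $\alpha\in(0,2)$ and any $\kappa\ge0$.

\subsection{Jumps of a single size}

Let $\kappa=0$ and $\nu=\lambda\delta_a$, and let the drift be $-\sigma$, so that $\gamma=\lambda a-\sigma$ and \eqref{H} holds. The computations in \cite[Sect.~3.1.4]{Vec23} take $\sigma=\lambda=0.8$ and $a\in\{0.1,0.2,0.3\}$, under the working assumption that $h(x)=\sum b_kx^k$. By Theorem \ref{taylor}(iii) this assumption fails, however small the positive parameters are, unless $\sigma=\lambda a$. The failure is hard to see numerically. Indeed, the growth in \eqref{bk} is driven by $\theta_k/k$, which for $a=0.1$ stays below $1$ until $k$ is close to $100$. For $\sigma=\lambda a-\zeta_n$ the Taylor series does converge near $0$, but its sum is not $h$.

\section{Energy estimates and representation of $h(x)$}\label{energy}

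\subsection{The jump maps}

\begin{lemme}\label{maps}
Let $|z|\le1$ and $\vp:=\vp_z$. Then $\vp$ is an increasing bijection of $[0,1]$, on which
\[
2w\le\vp'\le1+|z|,\qquad w^2\le w\circ\vp\le w\vp',\qquad w\,\vp'^2\le(1+|z|)\,w\circ\vp .
\]
\end{lemme}

\begin{proof}
The first pair of inequalities follows from $\vp'(x)=1+z(1-2x)$ and $1-|1-2x|\ge2w(x)$. The second pair then follows from the identity $w\circ\vp=w\,(\vp'-z^2w)$. For the last inequality we may assume $z\ge0$, by the symmetry $(x,z)\mapsto(1-x,-z)$. By the same identity, it suffices to show $\vp'\,(1+z-\vp')\ge(1+z)z^2w$. This holds because $1+z-\vp'(x)=2zx$, $\vp'(x)\ge z(1-x)$ and $1+z\le2$.
\end{proof}

\subsection{Coercivity}

If $u\in C^1([0,1])$ vanishes at $0$ and $1$, then $u(x)=\int_0^1(\mathbf 1_{y\le x}-x)u'(y)\,dy$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{bridge}
u(x)^2\le w(x)\|u'\|_{L^2}^2\le\tfrac14\|u'\|_{L^2}^2 .
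\end{equation}

\begin{lemme}\label{coercive}
If $u\in C^2([0,1])$ and $u(0)=u(1)=0$, then $\|u'\|_{L^2}^2\le-\int u\,\A u/w$.
\end{lemme}

\begin{proof}
We have $-\int uu''=\|u'\|_{L^2}^2$ and $\int uu'=0$. By Lemma \ref{maps},
\[
\int\frac{(u\circ\vp_z)^2}{w}\le\int\frac{(u\circ\vp_z)^2}{w\circ\vp_z}\,\vp_z'=\int\frac{u^2}w .
\]
The Cauchy-Schwarz inequality then yields $\int u\,D_zu/w\le0$ for $z\ne0$, and for $z=0$ by continuity. It remains to integrate with respect to $\mu$.
\end{proof}

Let $u$ be a polynomial of degree at most $m$ that vanishes at $0$ and $1$. Then $u/w$ is a polynomial of degree at most $m-2$. If $\A u$ is orthogonal to all such polynomials, Lemma~\ref{coercive} gives $u=0$. Hence the square system \eqref{system} has a unique solution.

For $u(x):=h_m(x)-x$ we have $\A u=\A h_m-\gamma w$. So Lemma \ref{coercive}, \eqref{galerkin} and \eqref{bridge} give $\|u'\|_{L^2}^2\le\gamma\int u\le|\gamma|\,\|u'\|_{L^2}$. Thus
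\begin{equation}\label{first}
\|h_m'\|_{L^2}\le1+|\gamma| .
\end{equation}

\subsection{An estimate at every order}

For real polynomials $p,q$ and $k\ge1$, set
\[
\langle p,q\rangle_k:=\int w^{k-1}p^{(k)}q^{(k)},\qquad |p|_k:=\langle p,p\rangle_k^{1/2},\qquad S_k(p):=\sum_{0\le j\le k/2}\frac{k^{2j}}{j!}\,|p|_{k-j}.
\]
Since $w^{k-1}(wp'')^{(k)}=(w^kp^{(k+1)})'-k(k-1)w^{k-1}p^{(k)}$, an integration by parts gives
\begin{equation}\label{neutral}
\langle p,wp''\rangle_k=-|p|_{k+1}^2-k(k-1)|p|_k^2 .
\end{equation}
The next lemma controls the other terms of $\A$. The bound is uniform as $z\to0$, which is why unbounded variation is allowed.

\begin{lemme}\label{key}
There is an absolute constant $C_0$ such that, for all polynomials $p$, all $k\ge1$ and all $z\in[-1,1]$,
\[
|\langle p,wp'\rangle_k|\le C_0k\,S_k(p)^2,\qquad \langle p,D_zp\rangle_k\le C_0k^2(1+|z|)^{k/2}S_k(p)^2 .
\]
\end{lemme}

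\begin{proof}
In this proof all constants are absolute, and $S:=S_k(p)$. As $\vp=\vp_z$ is quadratic,
\begin{equation}\label{faa}
(p\circ\vp)^{(k)}=\sum_{0\le j\le k/2}\frac{k!}{j!\,(k-2j)!}\,(-z)^j\,\vp'^{\,k-2j}\;p^{(k-j)}\circ\vp .
\end{equation}

\emph{Step 1: a bound for all $z$.} We claim that
\[
w^{k-1}\vp'^{\,2k-4j}\le(1+|z|)^k(w\circ\vp)^{k-j-1}\vp' .
\]
If $k>2j$, write the left-hand side as $(w\vp'^2)^{k-2j-1}(w^2)^j\vp'^2$. If $k=2j$, write it as $(w^2)^{j-1}w$. In both cases the claim follows from Lemma \ref{maps}. We apply the triangle inequality in \eqref{faa} and substitute $y=\vp(x)$ in each term. This gives
\begin{equation}\label{big}
|p\circ\vp_z|_k\le(1+|z|)^{k/2}S .
\end{equation}

\emph{Step 2: expansion at $z=0$.} The function $\Phi(z):=|p\circ\vp_z|_k^2$ is a polynomial in $z$, and $\Phi'(0)=2\langle p,wp'\rangle_k$. For $z$ real and small and $y=\vp_z(x)$, we have
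\[
\vp_z'(x)=d(z,y):=\sqrt{(1+z)^2-4zy},\qquad w(x)=v(z,y)\,w(y),\qquad v:=\frac4{(1+d)^2-z^2}.
\]
Therefore
\[
\Phi(z)=\int_0^1\frac{v^{k-1}}{d}\,w(y)^{k-1}\Big(\sum_{0\le j\le k/2}\frac{k!}{j!\,(k-2j)!}(-z)^jd^{\,k-2j}p^{(k-j)}(y)\Big)^2dy .
\]
For complex $|z|\le1/8$, the functions $d$ and $v$ are holomorphic in $z$, bounded away from $0$, and equal to $1+O(|z|)$, uniformly in $y\in[0,1]$. So the formula remains valid for these $z$. Using $w^{k-1}\le w^{k-j-1}$, we obtain $|\Phi(z)|\le CS^2$ for $|z|\le1/(8k)$. By Cauchy's estimates,
\begin{equation}\label{cauchy}
|\Phi'(0)|\le CkS^2,\qquad |\Phi(z)-\Phi(0)-z\Phi'(0)|\le Ck^2|z|^2S^2\quad\text{for }|z|\le\frac1{16k}.
\end{equation}
The first of these is the first assertion of the lemma.

\emph{Step 3: conclusion.} We have
\[
z^2\langle p,D_zp\rangle_k=\langle p,p\circ\vp_z\rangle_k-\Phi(0)-\tfrac z2\Phi'(0).
\]
For $0<|z|\le1/(16k)$, use $\langle p,p\circ\vp_z\rangle_k\le(\Phi(0)+\Phi(z))/2$ and \eqref{cauchy}. For $|z|>1/(16k)$, use $\langle p,p\circ\vp_z\rangle_k\le(1+|z|)^{k/2}S^2$, which follows from \eqref{big}, together with the bound on $\Phi'(0)$. The case $z=0$ follows by continuity.
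\end{proof}

\begin{prop}\label{apriori}
There is a constant $K$ such that, for all $m\ge1$ and $k\ge0$,
\[
|h_m|_{k+1}\le\beta_{k+1}:=(1+|\gamma|)\,K^k(k!)^2(1+a)^{k(k+1)/8}.
\]
\end{prop}

\begin{proof}
Let $k\ge1$. The polynomial $\A h_m$ vanishes at $0$ and $1$, and $w^{k-1}$ vanishes there to order $k-1$. So $k$ integrations by parts produce no boundary term, and
\[
\langle h_m,\A h_m\rangle_k=(-1)^k\int\A h_m\cdot\big(w^{k-1}h_m^{(k)}\big)^{(k)} .
\]
The last factor has degree at most $m-2$, so the integral is zero by \eqref{galerkin}. With \eqref{neutral} and Lemma \ref{key}, this yields
\begin{equation}\label{step}
|h_m|_{k+1}^2\le C_0(|\gamma|+c_2)\,k^2(1+a)^{k/2}S_k(h_m)^2 .
\end{equation}
Choose $K\ge4$ with $K^2\ge e^2C_0(|\gamma|+c_2)$, and note that $\beta_{k+1}=Kk^2(1+a)^{k/4}\beta_k$. The bound $|h_m|_1\le\beta_1$ is \eqref{first}. Suppose that $|h_m|_i\le\beta_i$ for all $i\le k$. For $j\le k/2$ we have $\beta_{k-j}\le k^{-2j}\beta_k$, so $S_k(h_m)\le e\beta_k$. Then \eqref{step} gives $|h_m|_{k+1}\le\beta_{k+1}$.
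\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{series}}

Let $(\ell_n)$ be the orthonormal Legendre polynomials on $[0,1]$. We use the classical facts (see \cite{Sze75})
\[
\int w^k\ell_n^{(k)}\ell_i^{(k)}=\mathbf 1_{n=i}\frac{(n+k)!}{(n-k)!}\quad(k\le n),\qquad \|\ell_n\|_\infty+\|\ell_n'\|_\infty\le Cn^3\quad(n\ge1).
\]
Fix $n\ge2$ and let $g_n$ be the coefficient of $\ell_n$ in $h_{n+1}'$. For $1\le k\le n/2$, Proposition \ref{apriori} gives
\[
(n/2)^{2k}g_n^2\le\frac{(n+k)!}{(n-k)!}\,g_n^2\le|h_{n+1}|_{k+1}^2\le\beta_{k+1}^2 .
\]
Put $r(x):=g_n\int_0^x\ell_n$ and $u:=P_{n+1}-r$. Then $u$ has degree at most $n$ and vanishes at $0$ and $1$. By \eqref{galerkin}, $\A P_{n+1}$ is orthogonal to $u/w$. Hence Lemma \ref{coercive}, \eqref{gen} and \eqref{bridge} give
\[
\|u'\|_{L^2}^2\le\int u\,\A r/w\le Cn^3|g_n|\,\|u'\|_{L^2}.
\]
Using \eqref{bridge} again, we conclude that
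\[
\|P_{n+1}\|_\infty\le Cn^3\Big(\frac{2Kk^2}{n}\Big)^k(1+a)^{k(k+1)/8}\qquad(1\le k\le n/2).
\]
For large $n$, take $k=\lfloor4\log n/\log(1+a)\rfloor$. The logarithm of the right-hand side is then
\[
-\frac{2(\log n)^2}{\log(1+a)}+O(\log n\,\log\log n).
\]
Summing over $n\ge m$ proves the second inequality in \eqref{upper}.

Markov's inequality \cite[Ch.~4]{DL93} gives $\|P_n^{(j)}\|_\infty\le(2n^2)^j\|P_n\|_\infty$. So $\sum P_n$ converges normally, with all its derivatives, to a smooth function $\tilde h$ with $\tilde h(0)=0$ and $\tilde h(1)=1$. Letting $m\to\infty$ in \eqref{galerkin} shows that all moments of $\A\tilde h$ vanish, so $\A\tilde h=0$. Then $\tilde h(X)$ is a bounded martingale, and Lemma \ref{limit} gives $\tilde h(x)=\E[\tilde h(X(\infty))]=h(x)$.

Finally, for $u:=h-h_m$, Lemma \ref{coercive} and \eqref{bridge} give
\[
\|u'\|_{L^2}^2\le\int u\,\A h_m/w\le\|u'\|_{L^2}\Big(\int(\A h_m)^2/w\Big)^{1/2}.
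\]
One more use of \eqref{bridge} proves \eqref{posteriori}. \qed

\section{Taylor coefficients of $h(x)$ at $x=0$}\label{taylorsec}

Throughout this section $a_+>0$.

\subsection{The function $V$: proof of Proposition \ref{propV}}

For $|y|\le1$, the polynomial $(1+r)(1+y+yr)^{j-1}$ is dominated, coefficient by coefficient, by $\max(1,1+y)^{j-1}(1+r)^j$. Since $\theta_k\ge k\rho([0,1])>0$, we also have
\[
k\int\max(1,1+y)^{k-1}\rho(dy)\le\theta_k+k\rho([-1,0))\le C\theta_k .
\]
It follows that
\begin{equation}\label{offdiag}
|\theta_{k,i}|\le C\theta_k\,k^i/i! .
\end{equation}
By \eqref{ratio}, $\theta_j\ge q^j/C$ for some $q>1$. Hence $|e_{k,i}|\le C(Ck^2q^{-k/2})^i/i!$, and so
\begin{equation}\label{summable}
\sum_{k}\sum_{1\le i\le k/2}\eta^{-i-1}|e_{k,i}|<\infty\qquad\text{for every }\eta>0 .
\end{equation}

We use the following elementary fact. Suppose $Y_1=1$ and $|Y_{k+1}-Y_k|\le\epsilon_k\max_{j\le k}|Y_j|$, with $\epsilon:=\sum\epsilon_k<\infty$. Then $|Y_k|\le\prod_{j<k}(1+\epsilon_j)$ by induction. So $Y_k$ converges, at a speed that depends only on $(\epsilon_k)$, and $|\lim Y_k-1|\le e^\epsilon-1$.

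Applied to \eqref{defV} with $\epsilon_k=R/\theta_k+\sum_i|e_{k,i}|$, this shows that $V_k$ converges uniformly on $\{|\zeta|\le R\}$, for every $R$.

To locate the zeros, let $U(\zeta):=\prod_{j\ge1}(1+\zeta/\theta_j)$. For $\eta>0$, consider the discs $\Delta_j:=\{|\zeta+\theta_j|<\eta\theta_j\}$. For $\zeta$ outside all of them, $Y_k:=V_k(\zeta)/\prod_{j<k}(1+\zeta/\theta_j)$ satisfies
\[
Y_{k+1}-Y_k=\sum_{1\le i\le k/2}e_{k,i}\prod_{j=k-i}^k\Big(1+\frac\zeta{\theta_j}\Big)^{-1}Y_{k-i}.
\]
Each product is bounded by $\eta^{-i-1}$ and tends to $0$ as $|\zeta|\to\infty$. By \eqref{summable}, dominated convergence and the elementary fact, $V(\zeta)/U(\zeta)\to1$ as $|\zeta|\to\infty$ outside the discs.

By \eqref{ratio}, if $\eta$ is small and $n$ is large, the closure of $\Delta_n$ meets no other $\Delta_j$. Rouch\'e's theorem shows that $V$ has exactly one zero $\zeta_n$ in each such disc, and there are only finitely many other zeros. The zero $\zeta_n$ is real, because $V$ is real on $\mathbb R$. As $\eta$ is arbitrarily small, $\zeta_n\sim-\theta_n$.

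Finally, suppose $\nu(I)\ge\nu(-I)$ for all Borel sets $I\subset(0,1]$. Then $\rho$ has the same property, so $\int(1+y)^ny^i\rho(dy)\ge0$ for all integers $n,i\ge0$. Hence $e_{k,i}\ge0$ and $\theta_k\ge\theta_1=c_2/2$. For $\zeta>-c_2/2$, induction in \eqref{defV} gives $V_{k+1}(\zeta)\ge(1+\zeta/\theta_k)V_k(\zeta)>0$. Thus $V(\zeta)\ge U(\zeta)>0$. \qed

\subsection{Proof of Theorem \ref{taylor}(i)}

Lemma \ref{limit} gives $b_1>0$. Set $u_k:=(-1)^k(k+1)b_{k+1}/b_1$. Then $G(r):=\sum u_kr^k$ is the formal Taylor series of $h'(-r)/b_1$. By \eqref{gen}, the equation $\A h=0$ implies the formal identity
\[
G'(r)=\gamma G(r)+r(1+r)\int G'\big(r(1+y+yr)\big)\rho(dy).
\]
So $u_0=1$, $u_1=\gamma$ and, for $k\ge1$,
\begin{equation}\label{urec}
(k+1)u_{k+1}=(\gamma+\theta_k)u_k+\sum_{1\le i\le k/2}\theta_{k,i}u_{k-i}.
\end{equation}
(In the setting of \cite{Vec23}, a recursion for the same coefficients is given in \cite[Thm.~2.24]{Vec23}.) Comparing with \eqref{defV}, we get $u_k=\gamma V_k(\gamma)\theta_1\cdots\theta_{k-1}/k!$ for $k\ge1$, which is \eqref{bk}. The asymptotics of $\log|b_k|$ follow from Proposition \ref{propV} and \eqref{ratio}. \qed

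\section{Optimality of the rate}\label{lower}

Throughout this section $a=a_+$. We work with the smooth even function $H(t):=h(t^2)$ and with
\[
M_k:=\max_{j\le k}\ \sup_{|t|\le1/2}|H^{(j)}(t)| .
\]

\subsection{From large derivatives to lower bounds}

\begin{lemme}\label{converse}
If $\liminf_kk^{-2}\log M_k\ge\frac18\log(1+a)$, then \eqref{rate} holds.
\end{lemme}

\begin{proof}
Let $p$ be a polynomial of degree at most $n$. Bernstein's inequality \cite[Ch.~4]{DL93} states that $|p'(t)|\le n(R^2-t^2)^{-1/2}\sup_{[-R,R]}|p|$ for $|t|<R$. Applying it successively with $R=1-j/(2k)$ gives
\[
\max_{j\le k}\ \sup_{|t|\le1/2}|p^{(j)}(t)|\le(2kn)^k\sup_{[-1,1]}|p| .
\]
Let $q_n$ be the best approximation of $h$ of degree at most $n$. Then $h=q_0+\sum_{n\ge1}(q_n-q_{n-1})$, and $\|q_n-q_{n-1}\|_\infty\le2E_{n-1}$. Substituting $x=t^2$, we obtain
\begin{equation}\label{MfromE}
M_k\le(Ck)^k\sup_{n\ge1}n^{k+2}E_{n-1}.
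\end{equation}

Put $A:=2/\log(1+a)$. By \eqref{upper}, $\log E_{n-1}\le-(A-\epsilon)(\log n)^2+C_\epsilon$ for every $\epsilon>0$. So if \eqref{rate} fails, there is $\delta>0$ such that $\log E_m\le-A(1+2\delta)^2(\log m)^2$ for infinitely many $m$. For these $m$, take $k:=\lfloor2A(1+\delta)\log m\rfloor$, and write $n=m^\tau$ in \eqref{MfromE}. When $\tau\in(1,1+2\delta)$, use $E_{n-1}\le E_m$ and $n\le m^{1+2\delta}$. For other $\tau$, use the general upper bound. Letting $m\to\infty$ and then $\epsilon\to0$, we get
\[
\limsup\frac{\log M_k}{(\log m)^2}\le\sup_{\tau\notin(1,1+2\delta)}A\big(2(1+\delta)\tau-\tau^2\big)=A\big((1+\delta)^2-\delta^2\big).
\]
But the hypothesis gives $\log M_k\ge(1+o(1))k^2/(4A)\sim A(1+\delta)^2(\log m)^2$, a contradiction.
\end{proof}

\subsection{A dichotomy under \eqref{H}}

Assume \eqref{H}. Put $\lambda:=\nu((0,a])$, $\lambda_a:=\nu(\{a\})$ and $\sigma:=\int z\,\nu(dz)-\gamma$. The equation $\A h=0$ reads
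\begin{equation}\label{eqH}
\int h\circ\vp_z\,\nu(dz)=\D h,\qquad \D h:=\lambda h+\sigma wh'-wh'' .
\end{equation}
We say that $h$ is \emph{analytic at $0$} if $h(x)=\sum b_kx^k$ on some interval $[0,\epsilon)$.

\begin{lemme}\label{dichotomy}
Assume \eqref{H}.
\begin{enumerate}
\item[(i)] If $h$ is not analytic at $0$, then $\liminf_kk^{-2}\log M_k\ge\frac18\log(1+a)$.
\item[(ii)] If $\sum b_kx^k$ has radius of convergence zero, then $\gamma V(\gamma)\ne0$.
\end{enumerate}
\end{lemme}

\begin{proof}
The idea is to solve \eqref{eqH} for the term carried by the atom at $a$. Let $\omega_z(t):=t\sqrt{1+z-zt^2}$, so that $\omega_z(t)^2=\vp_z(t^2)$. Near $t=0$, set $\psi_z:=\omega_z\circ\omega_a^{-1}$. Then \eqref{eqH} becomes
\begin{equation}\label{eqt}
\lambda_aH=J\circ\psi_0-\int_{(0,a)}H\circ\psi_z\,\nu(dz),
\end{equation}
where
\[
J(t):=\lambda H(t)+\frac\sigma2\,t(1-t^2)H'(t)-\frac{1-t^2}4\Big(H''(t)-\int_0^1H''(ut)\,du\Big).
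\]

\emph{Step 1: composition with $\psi_z$.} The function $\psi_z(t)$ is analytic in $(z,t)$ near $[0,a]\times\{0\}$, odd in $t$, and equal to $t$ when $z=a$. Hence
\[
\psi_z(t)=t\sqrt{\frac{1+z}{1+a}}+(a-z)\,t^3\phi(z,t)
\]
with $\phi$ analytic. Fix $\epsilon\in(0,1/4)$ and put $\vt_z:=\sqrt{(1+z)/(1+a)}+\epsilon(a-z)$. This number lies in $(1/2,1)$ for $z\in[0,a)$. If $r\in(0,1/2)$ is small enough, then for $|t|\le r$, $0\le u\le2r$ and $z\in[0,a]$,
\[
\Psi_{z,t}(u):=\sum_{j\ge1}|\psi_z^{(j)}(t)|\frac{u^j}{j!}\le\vt_zu .
\]
In particular $|\psi_z(t)|\le|t|$ for $|t|\le r$. Let $\delta\in\{0,r\}$ and set
\[
N_k(f):=\frac{r^k}{k!}\sup_{|t|\le\delta}|f^{(k)}(t)|,\qquad N_k^*(f):=\max_{j\le k}N_j(f).
\]
The power series $\Gamma(u):=r^{-1}\Psi_{z,t}(ru/\vt_z)$ has non-negative coefficients, with $\Gamma(0)=0$ and $\Gamma(1)\le1$. By Fa\`a di Bruno's formula, for $k\ge1$ and $|t|\le\delta$,
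\[
\frac{r^k}{k!}|(f\circ\psi_z)^{(k)}(t)|\le\vt_z^k\,N_k^*(f)\sum_{j=1}^k[u^k]\Gamma(u)^j ,
\]
where $[u^k]$ extracts the coefficient of $u^k$. The last sum is the probability that a possibly defective renewal process with step generating function $\Gamma$ visits $k$. So it is at most $1$, and $N_k(f\circ\psi_z)\le\vt_z^kN_k^*(f)$.

\emph{Step 2: records.} Write $N_k:=N_k(H)$ and $N_k^*:=N_k^*(H)$. In the rest of the proof $C$ may depend on $\epsilon$ and $r$. We have $N_k^*(J)\le Ck^2N^*_{k+2}$, so \eqref{eqt} gives
\[
\lambda_aN_k\le Ck^2\vt_0^kN_{k+2}^*+N_k^*\int_{(0,a)}\vt_z^k\,\nu(dz).
\]
The integral tends to $0$ as $k\to\infty$. Call $k$ a record if $N_k=N_k^*$. For every sufficiently large record $k$, we obtain $N^*_{k+2}\ge\vt_0^{-k}N_k/(Ck^2)>N_k$. If $(N_k)$ is unbounded, there are arbitrarily large records. We can then construct records $k_1<k_2<\cdots$ with
\begin{equation}\label{records}
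k_{i+1}\le k_i+2,\qquad N_{k_{i+1}}\ge\frac{\vt_0^{-k_i}}{Ck_i^2}\,N_{k_i}.
\end{equation}

\emph{Step 3: proof of (i).} Take $\delta=r$. If $(N_k)$ were bounded, $H$ would be the sum of its Taylor series near $0$, and $h$ would be analytic at $0$. So \eqref{records} holds. As $M_k\ge N_k^*$, it implies $\liminf k^{-2}\log M_k\ge\frac14\log(1/\vt_0)$. Letting $\epsilon\to0$ gives (i).

\emph{Step 4: proof of (ii).} Take $\delta=0$, so that $N_{2k}=r^{2k}|b_k|$ and $N_{2k+1}=0$. This sequence is unbounded, and in particular $\gamma\neq0$. In \eqref{records} we must have $k_{i+1}=k_i+2$. Thus there is $q>1$ such that $|u_{k+1}|\ge q^k|u_k|>0$ for all large $k$. It follows that $|u_{k-i}|\le q^{-ik/2}|u_k|$ for large $k$ and $i\le k/2$. By \eqref{urec} and \eqref{offdiag},
\[
\frac{V_{k+1}(\gamma)}{V_k(\gamma)}=\frac{(k+1)u_{k+1}}{\theta_ku_k}=1+\frac\gamma{\theta_k}+O\big(kq^{-k/2}\big).
\]
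The error terms are summable and $V_k(\gamma)\ne0$ for large $k$. Hence $V(\gamma)\ne0$.
\end{proof}

\subsection{Analyticity forces the martingale case}\label{nonanalytic}

\begin{prop}\label{liouville}
Assume \eqref{H}. If $h$ is analytic at $0$, then $\gamma=0$.
\end{prop}

\begin{proof}
We extend $h$ to an entire function and then show that it is linear. Fix $a'\in(0,a)$ with $\nu((a',a))<\lambda_a$.

\emph{Step 1: extension to $\Omega:=\C\setminus[1,\infty)$.} The function
\[
s(y):=\frac{1+a-\sqrt{(1+a)^2-4ay}}{2a}
\]
is a holomorphic right inverse of $\vp_a$ on $\Omega$. It maps each of the upper half-plane, the lower half-plane and $(-\infty,1)$ into itself. For $z\in[0,a]$, the same is true of the convex combination
\[
\chi_z(y):=\vp_z(s(y))=\frac za\,y+\Big(1-\frac za\Big)s(y).
\]
Thus $\chi_z$ maps $\Omega$ into itself, $\chi_z(0)=0$, and $\chi_z'(0)=(1+z)/(1+a)$. On $[0,1)$, equation \eqref{eqH} gives
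\begin{equation}\label{eqy}
\lambda_ah+\int_{(a',a)}h\circ\chi_z\,\nu(dz)=F,\qquad F:=(\D h)\circ\chi_0-\int_{(0,a']}h\circ\chi_z\,\nu(dz).
\end{equation}

Map $\Omega$ conformally onto the unit disc, with $0$ sent to $0$. Let $\Omega_r$ be the preimage of the disc of radius $r$, and put $I_r:=\Omega_r\cap[0,1)$. By the Schwarz lemma, every $\chi_z$ maps $\Omega_r$ and $I_r$ into themselves. Let $R$ be the supremum of those $r<1$ for which $h|_{I_r}$ extends holomorphically to $\Omega_r$. By assumption $R>0$.

Suppose $R<1$. For $z\le a'$ we have $\chi_z'(0)<1$, so $\chi_z(\overline{\Omega_R})\subset\Omega_R$ by the Schwarz lemma. By compactness, there is $r\in(R,1)$ such that the sets $\chi_z(\Omega_r)$, $z\in[0,a']$, lie in a common compact subset of $\Omega_R$. Therefore $F|_{I_r}$ extends to a bounded holomorphic function on $\Omega_r$. The operator $f\mapsto\lambda_a^{-1}\int_{(a',a)}f\circ\chi_z\,\nu(dz)$ has norm less than $1$, both on bounded holomorphic functions on $\Omega_r$ and on bounded continuous functions on $I_r$. So \eqref{eqy} has a holomorphic solution on $\Omega_r$, and this solution equals $h$ on $I_r$. This contradicts the definition of $R$. Hence $h$ extends to $\Omega$.

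\emph{Step 2: extension across the cut.} Let $g:=h'$. Dividing \eqref{eqH} by $w$ gives
\[
g'=\sigma g-\int_0^ag\circ\vp_y\;\nu([y,a])\,dy\qquad\text{on }[0,1].
\]
Suppose that $h$ extends to $\C\setminus[p,\infty)$ for some $p\ge1$. We show that $p$ can be increased. Let $Q$ be the open $\eta$-neighborhood of $[1,p]$, with $\eta\le1/4$. Put $y_0:=a$ if $p=1$, and $y_0:=\min(a,1/(4p^2))$ if $p>1$. We claim that
\begin{equation}\label{invariant}
\vp_y(Q)\subset Q\quad\text{and}\quad|\vp_y(x)-1|\le|x-1|\qquad(x\in Q,\ 0\le y\le y_0).
\end{equation}
For $p=1$, this follows from $\vp_y(x)-1=(x-1)(1-yx)$ and $|1-yx|\le1$. For $p>1$, the same identity shows that $\vp_y$ maps $[1,p]$ into itself. Moreover, on the convex set $Q$ we have $\operatorname{Re}(2x-1)\ge1/2$ and $|2x-1|\le2p$. So $|\vp_y'|^2\le1-y+4p^2y^2\le1$ there, and \eqref{invariant} follows.

If $p>1$ and $y\in[y_0,a]$, then $\vp_y([1,p])\subset(-\infty,p)$. So, for small $\eta$, the function
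\[
F_1:=\int_{y_0}^ag\circ\vp_y\;\nu([y,a])\,dy
\]
is bounded and holomorphic on $Q$. For $p=1$ it is zero. Consider the equation
\[
f(x)=g(1)+\int_1^x\Big(\sigma f(\zeta)-\int_0^{y_0}f(\vp_y(\zeta))\,\nu([y,a])\,dy-F_1(\zeta)\Big)d\zeta .
\]
By \eqref{invariant}, the $n$-th iterate of its linear part has norm at most $(C\operatorname{diam}Q)^n/n!$. This holds on bounded holomorphic functions on $Q$, and also on $C([1-\eta/2,1])$. So the equation has a holomorphic solution on $Q$, which equals $g$ on $[1-\eta/2,1]$. As $Q\setminus[p,\infty)$ is connected, $g$ and hence $h$ extend to $\C\setminus[p+\eta,\infty)$.

The set of admissible $p$ contains $1$ and is closed under increasing limits. It is therefore unbounded, and $h$ is entire.

\emph{Step 3: growth at infinity.} Equation \eqref{eqH} now holds on $\C$. Let $M(R):=\max_{|y|=R}|h(y)|$, and let the maximum be attained at $y$. Choose $x$ with $\vp_a(x)=y$. For large $R$ we have $|x|\le C\sqrt R$. Since $\vp_z(x)=(z/a)y+(1-z/a)x$, we get $|\vp_z(x)|\le R$ for $z\le a$, and $|\vp_z(x)|\le\vt R$ for $z\le a'$, with a fixed $\vt<1$. Evaluating \eqref{eqH} at $x$ and using Cauchy's estimates,
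\[
\big(\lambda_a-\nu((a',a))\big)M(R)\le\lambda M(\vt R)+CR\,M(C\sqrt R).
\]
If $h$ were transcendental, $\log M(R)$ would be a convex function of $\log R$ with slope tending to infinity. The right-hand side would then be $o(M(R))$, which is impossible.

So $h$ is a polynomial, say of degree $n$. The left-hand side of \eqref{eqH} has degree exactly $2n$, because $\int z^n\nu(dz)>0$. The right-hand side has degree at most $n+1$. Hence $n\le1$, so $h(x)=x$ and $0=\A h=\gamma w$.
\end{proof}

\subsection{Conclusion of the proofs of Theorems \ref{optimal} and \ref{taylor}}

Let $\gamma\ne0$. If $V(\gamma)\ne0$, then $M_{2k}\ge|H^{(2k)}(0)|=(2k)!\,|b_k|$. By Theorem \ref{taylor}(i) and the monotonicity of $M_k$, the hypothesis of Lemma \ref{converse} holds. Under \eqref{H}, it holds by Proposition \ref{liouville} and Lemma \ref{dichotomy}(i). In both cases we obtain \eqref{rate}. The limit for $\|h-h_m\|_\infty$ then follows from $E_m\le\|h-h_m\|_\infty$ and \eqref{upper}. This proves Theorem \ref{optimal}.

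Theorem \ref{taylor}(ii) follows from Theorem \ref{taylor}(i), Lemma \ref{dichotomy}(ii) and Proposition \ref{propV}. Theorem \ref{taylor}(iii) is Proposition \ref{liouville}. \qed

\begin{thebibliography}{99}

\bibitem{BCM19} V.~Bansaye, M.-E.~Caballero and S.~M\'el\'eard. Scaling limits of population and evolution processes in random environment. \emph{Electron. J. Probab.} 24 (2019), no.~19.

\bibitem{CHS22} F.~Cordero, S.~Hummel and E.~Schertzer. General selection models: Bernstein duality and minimal ancestral structures. \emph{Ann. Appl. Probab.} 32 (2022). arXiv:1903.06731.

\bibitem{CHV25} F.~Cordero, S.~Hummel and G.~V\'echambre. $\Lambda$-Wright--Fisher processes with general selection and opposing environmental effects: fixation and coexistence. \emph{Ann. Appl. Probab.} 35 (2025). arXiv:2112.10560.

\bibitem{CHV26} F.~Cordero, S.~Hummel and G.~V\'echambre. Bernstein duality revisited: frequency-dependent selection, coordinated mutation and opposing environments. \emph{Bernoulli} 32 (2026). arXiv:2407.01242.

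\bibitem{CV23} F.~Cordero and G.~V\'echambre. Moran models and Wright--Fisher diffusions with selection and mutation in a one-sided random environment. \emph{Adv. in Appl. Probab.} 55 (2023). arXiv:1911.12089.

\bibitem{DL93} R.~A.~DeVore and G.~G.~Lorentz. \emph{Constructive Approximation}. Springer, 1993.

\bibitem{KM71} T.~Kato and J.~B.~McLeod. The functional-differential equation $y'(x)=ay(\lambda x)+by(x)$. \emph{Bull. Amer. Math. Soc.} 77 (1971), 891--937.

\bibitem{LP12} Z.~Li and F.~Pu. Strong solutions of jump-type stochastic equations. \emph{Electron. Commun. Probab.} 17 (2012). arXiv:1205.1085.

\bibitem{MPN14} J.~Mallet-Paret and R.~D.~Nussbaum. Analyticity and nonanalyticity of solutions of delay-differential equations. \emph{SIAM J. Math. Anal.} 46 (2014). arXiv:1305.0579.

\bibitem{SS12} Y.~S.~Song and M.~Steinr\"ucken. A simple method for finding explicit analytic transition densities of diffusion processes with general diploid selection. \emph{Genetics} 190 (2012), 1117--1129.

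\bibitem{Sze75} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. 4th edition, Amer. Math. Soc., 1975.

\bibitem{Vec23} G.~V\'echambre. Combinatorics of ancestral lines for a Wright--Fisher diffusion with selection in a L\'evy environment. \emph{Ann. Appl. Probab.} 33 (2023), 4875--4935. Numbering refers to arXiv:2103.12301.

\end{thebibliography}

\end{document}
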